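\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ts}{\otimes}
\newcommand{\s}{\sigma}
\newcommand{\ra}{\rightarrow}
\newcommand{\mk}{\mathbb{K}}
\newcommand{\fb}{\mathfrak{B}}
\newcommand{\fs}{\mathfrak{S}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{On the primitivity of level $n$ relations in Nichols algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fang's theorem that level $n$ relations of a Nichols algebra are primitive in the braided tensor algebra. It consists in choosing a longest non-zero component of the iterated coproduct and applying a Garside element to one of its factors. The argument holds over any field and in any dimension, and it allows the level $n$ hypothesis to be weakened.
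\end{abstract}

\maketitle

\section{Introduction}

The Nichols algebra of a Yetter-Drinfel'd module $V$, which goes back to \cite{Nic78}, is a quotient of the braided tensor Hopf algebra $T(V)$. By results of M.~Rosso \cite{Ros98} and P.~Schauenburg \cite{Sbg96}, its relations of degree $n$ form the kernel of the symmetrization operator $S_n$, an element of the group algebra of the braid group $\fb_n$. This description does not say which relations are primitive.

X.~Fang \cite{Fang11} found a sufficient condition. A relation $v$ of degree $n$ has \emph{level $n$} if, for $2\leq s\leq n-1$, no full twist on $s$ consecutive strands fixes a non-zero vector of the $\fb_n$-module generated by $v$. The main theorem of \cite{Fang11} asserts that such a relation is primitive.

The original proof has two stages. In the first, the smaller symmetrizers are shown to be injective on the module generated by $v$. This uses the factorizations of Duchamp, Klyachko, Krob and Thibon \cite{DKKT}, the expression of the full twist as $(\s_{n-1}^2\s_{n-2}\cdots\s_1)^{n-1}$, and determinants. In the second, injectivity is translated into a statement on the coproduct, through differential operators and the radical of the pairing between $T(V^*)$ and $T(V)$. The sequel \cite{Fang13} develops the same tools for diagonal braidings. We know of no other published proof of the theorem.

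Our aim is to show that both stages can be omitted. Split $v$, by iterating the coproduct, into as many factors of positive degree as is possible without obtaining zero. No factor can be split again, so each is primitive. Not all of them have degree $1$, because $S_nv=0$. Since primitive elements are fixed by the full twist, the level $n$ condition forces a factor to have degree $n$, and this factor is $v$. Besides coassociativity, the argument needs two elementary lemmas, each proved below in a few lines from the definition of the coproduct. No symmetrizer is factorized or shown to be injective.

The ingredients are known; our contribution is the observation that they suffice. Lemma~\ref{braids} belongs to the usual shuffle description of the coproduct \cite{Ros98,Sbg96}. Lemma~\ref{twist} reflects the fact that the antipode of $T(V)$ is a signed Garside element, which follows from its braided anti-multiplicativity \cite{Maj95}. A related use of the antipode, to compute a twist on primitive elements, is made by R.~Xiong \cite[Lemma 2.3]{Xio26}. The extremal choice is a variant of the standard argument that the total splitting map is injective on a connected graded coalgebra whose primitive elements all have degree $1$; see \cite[Section 1.3]{HS20}. Finally, the eigenvalue $(-1)^{s-1}$ of the Garside element already occurs in the work of M.~Bo\.zejko and R.~Speicher \cite[proof of Theorem 2.4]{BS94}, who invert symmetrizers by an induction on parabolic subgroups based on the Euler-Solomon formula. Their method could replace the first stage above, but we do not use it.

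Section~\ref{recollections} fixes notation and states the theorem. The two lemmas occupy Section~\ref{lemmas}, and the theorem is proved in Section~\ref{primitive}. In Section~\ref{dynkin} we recover the complement, stated in \cite[Section 9]{Fang11}, that level $n$ elements lie in the image of the Dynkin operator.

\section{Recollections on braid groups and tensor algebras}\label{recollections}

Let $\mk$ be a field, $H$ a Hopf algebra over $\mk$, and $V$ an $H$-Yetter-Drinfel'd module, of any dimension, with braiding
$$\s(u\ts u')=\sum u_{(-1)}.u'\ts u_{(0)}.$$
As usual, $\s$ is assumed to be invertible. We write $u_1\cdots u_n$ for $u_1\ts\cdots\ts u_n\in V^{\ts n}$.

\subsection{Braid groups}\label{braidgroups}
The generator $\s_i$ of $\fb_n$ acts on $V^{\ts n}$ by applying $\s$ in positions $i$ and $i+1$. Let $s_i=(i,i+1)\in\fs_n$. If $f=s_{i_1}\cdots s_{i_r}$ is a reduced expression, the braid $T_f=\s_{i_1}\cdots\s_{i_r}$ depends only on $f$. The symmetrization operator is
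$$S_n=\sum_{f\in\fs_n}T_f\in\mk[\fb_n].$$

Put $c_0=1$ and $c_i=\s_i\cdots\s_1$, so that $c_i$ acts as the braiding $V\ts V^{\ts i}\ra V^{\ts i}\ts V$. The Garside element $D_s\in\fb_s$ is the lift of the longest element of $\fs_s$, namely $D_s=c_1c_2\cdots c_{s-1}$, with $D_0=D_1=1$. Thus
\begin{equation}\label{garside}
D_{i+1}=(D_i\ts\id)\,c_i\quad\text{on }V^{\ts(i+1)},\qquad i\geq 0.
\end{equation}
The full twist is $\theta_s=D_s^2$. (In \cite{Fang11}, $D_s$ is written $\Delta_s$.)

\subsection{The braided tensor Hopf algebra}\label{tensor}
We refer to \cite{AS02} for this construction. For $1\leq j\leq k$, let $e_j:T(V)\ra T(V)^{\ts k}$ be the inclusion of the $j$-th factor. We give $T(V)^{\ts k}$ the braided product: the $e_j$ are algebra morphisms, $e_1(x_1)\cdots e_k(x_k)=x_1\ts\cdots\ts x_k$, and
\begin{equation}\label{exchange}
e_j(u)\,e_l(u')=\sum e_l(u_{(-1)}.u')\,e_j(u_{(0)})\qquad\text{for }j>l\text{ and }u,u'\in V.
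\end{equation}

The coproduct $\Delta:T(V)\ra T(V)^{\ts 2}$ is the algebra morphism such that $\Delta(u)=u\ts 1+1\ts u$ for $u\in V$. It is graded and coassociative, and its iterate $\Delta^{(k)}:T(V)\ra T(V)^{\ts k}$ is the algebra morphism sending $u\in V$ to $e_1(u)+\cdots+e_k(u)$.

A composition of $n$ is a sequence $a=(a_1,\ldots,a_k)$ of positive integers with sum $n$. We let
$$\Delta_a:V^{\ts n}\ra V^{\ts a_1}\ts\cdots\ts V^{\ts a_k}=V^{\ts n}$$
denote the corresponding component of $\Delta^{(k)}$; in particular $\Delta_{(n)}=\id$. An element $x\in V^{\ts s}$, $s\geq 1$, is primitive if $\Delta(x)=x\ts 1+1\ts x$, or equivalently if $\Delta_{(i,s-i)}x=0$ for all $0<i<s$.

\subsection{Main theorem}\label{statement}
For $0\leq r\leq n-s$, the positional embedding $\iota_r:\fb_s\ra\fb_n$ is given by $\iota_r(\s_t)=\s_{t+r}$.

\begin{definition}[\cite{Fang11}, Section 5.2]
Let $n\geq 2$. We say that $v\in V^{\ts n}$ has level $n$ if
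\begin{enumerate}
\item $S_nv=0$;
\item for $2\leq s\leq n-1$ and $0\leq r\leq n-s$, the braid $\iota_r(\theta_s)$ fixes no non-zero vector of $\mk[\fb_n].v$.
\end{enumerate}
\end{definition}

\begin{theorem}[\cite{Fang11}, Theorem 2]\label{main}
If $v\in V^{\ts n}$ has level $n$, then $\Delta(v)=v\ts 1+1\ts v$.
\end{theorem}

\section{The coproduct and its properties}\label{lemmas}

\subsection{Components of the iterated coproduct}

\begin{lemma}\label{braids}
For every composition $a$ of $n$, the map $\Delta_a$ is the action of an element of $\mk[\fb_n]$. Moreover, $\Delta_{(1,\ldots,1)}=S_n$.
\end{lemma}

\begin{proof}
Expanding the product $\Delta^{(k)}(u_1)\cdots\Delta^{(k)}(u_n)$ gives $\Delta_a=\sum_f\mu_f$, where $f$ runs over the maps $\{1,\ldots,n\}\ra\{1,\ldots,k\}$ taking each value $j$ exactly $a_j$ times, and
$$\mu_f(u_1\cdots u_n)=e_{f(1)}(u_1)\cdots e_{f(n)}(u_n).$$
If $f$ is non-decreasing, then $\mu_f=\id$. Otherwise $f(i)>f(i+1)$ for some $i$. Then $\mu_f=\mu_{fs_i}\s_i$ by (\ref{exchange}), and $fs_i$ has one inversion fewer than $f$. By induction, $\mu_f$ is the action of a braid.

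For $a=(1,\ldots,1)$, the map $f$ runs over $\fs_n$. The braids $T_f$ satisfy the same recursion, so $\mu_f=T_f$.
\end{proof}

\subsection{Action of the Garside element}

\begin{lemma}\label{twist}
Let $x\in V^{\ts s}$ be primitive, $s\geq 1$. Then $D_sx=(-1)^{s-1}x$.
\end{lemma}

\begin{proof}
Let $u\in V$, $y\in V^{\ts i}$ and $z\in T(V)$. Write $c_i(uy)=\sum y'u'$ with $y'\in V^{\ts i}$ and $u'\in V$. The braided product gives
\begin{equation}\label{product}
\Delta(u)(y\ts z)=uy\ts z+\sum y'\ts u'z.
\end{equation}
Define a linear map $F:T(V)^{\ts 2}\ra T(V)$ by $F(y\ts z)=(-1)^iD_i(y)z$ for $y\in V^{\ts i}$. By (\ref{garside}),
$$F\bigl(\Delta(u)(y\ts z)\bigr)=(-1)^{i+1}D_{i+1}(uy)z+(-1)^i\sum D_i(y')u'z=0.$$
Since $\Delta(u_1\cdots u_s)=\Delta(u_1)\Delta(u_2\cdots u_s)$, it follows that $F\Delta$ vanishes on $V^{\ts s}$. Hence
$$0=F(x\ts 1+1\ts x)=(-1)^sD_sx+x,$$
as required.
\end{proof}

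\section{Primitive elements}\label{primitive}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $v\neq 0$, so that $\Delta_{(n)}v\neq 0$. Choose a composition $a=(a_1,\ldots,a_k)$ of $n$, with $k$ as large as possible, such that
$$w=\Delta_av\neq 0.$$
By Lemma~\ref{braids}, $w\in\mk[\fb_n].v$ and $\Delta_{(1,\ldots,1)}v=S_nv=0$. So some part $s=a_j$ is at least $2$. Put $r=a_1+\cdots+a_{j-1}$ and $t=n-r-s$.

For $0<i<s$, let $b$ be the composition obtained from $a$ by replacing $a_j$ with the two parts $i$ and $s-i$. Coassociativity and the maximality of $k$ give
$$\bigl(\id^{\ts r}\ts\Delta_{(i,s-i)}\ts\id^{\ts t}\bigr)w=\Delta_bv=0.$$
Therefore, if we write $w=\sum_{p,q}y_p\ts x_{pq}\ts z_q$ using bases $(y_p)$ of $V^{\ts r}$ and $(z_q)$ of $V^{\ts t}$, every $x_{pq}\in V^{\ts s}$ is primitive. By Lemma~\ref{twist},
\begin{equation}\label{eigen}
\iota_r(D_s)w=(-1)^{s-1}w,
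\end{equation}
and so $\iota_r(\theta_s)w=w$. As $v$ has level $n$ and $s\geq 2$, this forces $s=n$. Then $k=1$, and the maximality of $k$ says that $\Delta_{(i,n-i)}v=0$ for all $0<i<n$. Thus $v$ is primitive.
\end{proof}

\begin{remark}\label{weaker}
The condition on full twists served only to rule out (\ref{eigen}) for $s<n$. So $v\in\ker S_n$ is primitive as soon as, for $2\leq s\leq n-1$, no $\iota_r(D_s)$ has the eigenvalue $(-1)^{s-1}$ on $\mk[\fb_n].v$. The level $n$ condition excludes both eigenvalues $\pm1$.
\end{remark}

\begin{example}
The hypothesis of Remark~\ref{weaker} is strictly weaker. Let $V=\mathbb{C}u$ and $\s=q\,\id$, where $q$ is a primitive sixth root of unity. Then $S_6u^6=0$, but $u^6$ does not have level $6$, because $\theta_3$ acts by $q^6=1$. For $s=2,3,4,5$, the braid $D_s$ acts by $q,-1,1,q^4$ respectively, hence never by $(-1)^{s-1}$. So the remark recovers the familiar fact that $u^6$ is primitive.
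\end{example}

\section{Application to Dynkin operators}\label{dynkin}

The Dynkin operator of \cite{Fang11} is the iterated braided bracket
$$P_n=(1-\s_{n-1}\cdots\s_1)(1-\s_{n-1}\cdots\s_2)\cdots(1-\s_{n-1}).$$
In other words, $P_1=\id$ and $P_{i+1}=(1-c_i)(\id\ts P_i)$ for $i\geq 1$. We put $P_0=0$.

The next proposition plays no role in the proof of Theorem~\ref{main}. It is due to Fang, and we include the argument of \cite[Theorem 1]{Fang11} in our notation for completeness.

\begin{proposition}[\cite{Fang11}]\label{dsw}
If $x\in V^{\ts n}$ is primitive, then $P_nx=nx$.
\end{proposition}

\begin{proof}
Define $G:T(V)^{\ts 2}\ra T(V)$ by $G(y\ts z)=P_i(y)z$ for $y\in V^{\ts i}$. Naturality of the braiding gives $c_i(\id\ts P_i)=(P_i\ts\id)c_i$. Hence, by (\ref{product}),
$$G\bigl(\Delta(u)(y\ts z)\bigr)=P_{i+1}(uy)z+\sum P_i(y')u'z=
\begin{cases}u\,G(y\ts z)&\text{if }i\geq 1,\\ uyz&\text{if }i=0.\end{cases}$$
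For any $z\in T(V)$, the component of $\Delta(z)$ in $V^{\ts 0}\ts T(V)$ is $1\ts z$, and $G(1\ts z)=0$. So $G\Delta(uz)=u\,G\Delta(z)+uz$. Starting from $G\Delta(1)=0$, induction shows that $G\Delta$ is multiplication by $n$ on $V^{\ts n}$. For primitive $x$ we obtain $nx=G(x\ts 1+1\ts x)=P_nx$.
\end{proof}

\begin{corollary}
If $v\in V^{\ts n}$ has level $n$, then $\theta_nv=v$ and $P_nv=nv$. In particular, if $n\neq 0$ in $\mk$, for instance if $\mk=\mathbb{C}$, then $v\in\ker(S_n)\cap\mathrm{Im}(P_n)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, $v$ is primitive. Now apply Lemma~\ref{twist} and Proposition~\ref{dsw}.
\end{proof}

\medskip
\begin{center}
List of notations\\[2pt]
\begin{tabular}{l|c|l|c}
\hline
Symbol & Section & Symbol & Section\\
\hline
$T_f,\ S_n,\ c_i,\ D_s,\ \theta_s$ & \ref{braidgroups} & $\iota_r$ & \ref{statement}\\
$e_j,\ \Delta^{(k)},\ \Delta_a$ & \ref{tensor} & $P_n$ & \ref{dynkin}\\
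\hline
\end{tabular}
\end{center}

\end{document}
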